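# Recovering the Hidden Driver of On-Off Intermittency from the Distribution of Laminar Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-threshold distribution of laminar lengths for the amplitude model of on-off intermittency with correlated Gaussian driving, at all lengths and at any distance above onset. We prove that this distribution determines the entire correlation function of any differentiable driver. It also separates all drivers with rational spectra. A consistent reconstruction method and a sharp explicit inversion bound are given.

**The intervals between absence seizures in rats follow a power law with exponent −3/2. This has been read as a sign that an unobserved slow process switches the seizures on and off. The exponent, however, is the same for very different processes and cannot identify any of them. Here we prove that, in the standard model with Gaussian driving, the full histogram of the intervals can. It fixes the shape of the power spectrum of the hidden process, even though it retains neither the amplitude of the signal nor the order of the intervals.**

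## I. Introduction

On-off intermittency arises when one process moves the bifurcation parameter of another back and forth through an instability [1–3]. Hramov et al. [4] found its signature, the law $N(L)=\beta L^{-3/2}$ for laminar lengths $L$, in the electroencephalogram (EEG) of WAG/Rij rats with absence epilepsy. The law held in both light and dark periods and at low doses of vigabatrin, and it failed at a high dose. They proposed that an unknown slow process governs the seizures, and left its deduction to future experiments. Later studies extended the diagnosis to other thalamocortical rhythms and to coexisting types of intermittency [5,6]. Interval statistics have also been interpreted through bistable models [7].

The theory of laminar phases has concentrated on the direct problem. The power law and its exponential cutoff are known for uncorrelated driving [3,8], and fractional, chaotic and Lévy drivers have been studied [9–11]. For coloured noise, Aumaître, Mallick and Pétrélis [12] found by a cumulant expansion and by simulation that the intermittency and the cutoff are controlled by one spectral value, the power at zero frequency.

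Related questions occur in probability theory. A Pickands-type constant for the infimum [13] describes long stays of a Gaussian queue above a high level [14]; see [15] for recent work on such expected infima. For zero crossings of Gaussian noise, the classical relation between the interval distribution and the covariance treats successive intervals as independent [16]. This is only an approximation [17].

Our aim is to solve the inverse problem raised in [4] for Gaussian drivers, with no independence, Markov or weak-noise approximation. We show that the laminar distribution contains the whole normalized spectrum. We know of no earlier uniqueness theorem of this kind. The work is analytical, and no recordings are analysed.

Section II introduces the model and the tools. Section III derives the laminar distribution, proves uniqueness and describes the reconstruction. Section IV summarizes the results and their limits.

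## II. Methods

Let $x(t)>0$ be the amplitude of the paroxysmal rhythm. We use the amplitude equation [1,12]

$$\dot x=[\mu+\xi(t)-g(x)]\,x .\tag{1}$$

Here $\mu>0$ is the distance from onset, and $g$ is a finite sum of positive powers of $x$ with positive coefficients, for example $g=x^2$. The driver $\xi$ is a centred stationary Gaussian process with continuous paths, variance $\sigma^2$ and correlation function $\rho$. We assume

$$\|\rho\|_1=\int_{-\infty}^\infty|\rho|\,dt<\infty,\qquad \tau=\int_0^\infty\rho\,dt>0 .$$

In particular, $\xi$ has a spectral density and is ergodic. Put

$$\kappa=\frac{\mu}{\sigma^2\tau},\qquad c=\kappa\sigma,\qquad m=c^2\tau,\qquad \eta=-\kappa\xi,\qquad y=-\kappa\ln x .$$

Then $\eta$ has covariance $c^2\rho$, and (1) becomes

$$\dot y=\eta-m+G(y),\qquad G(y)=\kappa g(e^{-y/\kappa}).\tag{2}$$

The function $G$ is positive, convex and decreasing to zero. The integral $W(t)=\int_0^t\eta$ has variance

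$$\gamma(t)=2c^2\int_0^t(t-s)\rho(s)\,ds,\qquad \gamma(t)\sim2mt\quad(t\to\infty).\tag{3}$$

Since $G$ grows exponentially as $y\to-\infty$, Eq. (2) has a solution $y_s$ that starts from $-\infty$ at time $s$. We study the stationary solution $y(t)=\sup_{s<t}y_s(t)$. Write $R(s)=\int_{-s}^0\eta$, and let $y^f$ be the solution obtained by replacing $\eta$ with $\eta+f$. For $s\ge0$ and $0<\varepsilon<m$,

$$y(-s)+R(s)-ms\le y(0)\le G^{-1}(\varepsilon)+\sup_{r\ge0}\,[R(r)-(m-\varepsilon)r],\tag{4}$$

$$|y^f(t)-y(t)|\le\int_{-\infty}^t|f| .\tag{5}$$

The lower bound in (4) uses $G>0$. The upper bound follows by integrating (2) from the last time at which a solution $y_s$ was below $G^{-1}(\varepsilon)$, and it shows that $y$ is finite. Inequality (5), and its analogue for each $y_s$, hold because $G$ decreases. Moreover, $y(0)$ is a convex functional of $\eta$: since $G$ is convex, an average of solutions is a supersolution for the averaged driver.

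A laminar phase is a maximal interval on which $x<h$, that is, $y>u=-\kappa\ln h$. Thresholding an increasing function of $x$ gives the same phases, so this idealizes the wavelet-energy criterion of [4]. From the laminar lengths $L_i$ of a record we form

$$\widehat H(t)=\frac{\sum_i(L_i-t)_+}{\sum_iL_i}.\tag{6}$$

By ergodicity, as the record grows, $\widehat H$ tends almost surely to the convex function

$$H_h(t)=\mathbb P\big(y>u\text{ on }[0,t]\ \big|\ y(0)>u\big).$$

If the rate $\nu(u)$ of upcrossings of $u$ is finite and positive, the limiting histogram of the $L_i$ satisfies

$$\langle L\rangle_h=\mathbb P(y(0)>u)/\nu(u),\qquad \mathbb P_h(L>t)=-\langle L\rangle_h\,H_h'(t+).\tag{7}$$

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. We use three classical facts about Gaussian measures [18].

1. *Cameron–Martin formula.* If $\zeta$ is a linear functional of $\eta$ and $f(t)=\operatorname{Cov}(\eta(t),\zeta)$, then $\mathbb E[e^\zeta F(\eta)]=e^{\operatorname{Var}\zeta/2}\,\mathbb EF(\eta+f)$.
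2. *Ehrhard's inequality* [19]. For a measurable convex functional $V$, the function $u\mapsto\Phi^{-1}(\mathbb P(V\le u))$ is concave.
3. *Support.* A centred Gaussian measure on a separable Banach space charges every nonempty open set if no nonzero continuous linear functional has zero variance.

The last tool is a form of Slepian's interpolation formula [20].

**Lemma.** *Let $(W_1,\dots,W_n)$ be a nondegenerate centred Gaussian vector. Put $W_0=0$, $\gamma_{ij}=\mathbb E(W_i-W_j)^2$ and $Y_i=W_i-\gamma_{0i}/2$. Then $H^{(n)}=\mathbb E\exp\min_iY_i$ satisfies, for $i<j$,*

$$\frac{\partial H^{(n)}}{\partial\gamma_{ij}}=-\frac{k_{ij}}2,\qquad k_{ij}=\mathbb E\big[e^{Y_i}\delta(Y_j-Y_i);\ Y_l>Y_i\text{ for all }l\ne i,j\big]\ge0 .\tag{8}$$

The delta function stands for conditioning on $Y_j=Y_i$ and multiplying by the density of $Y_j-Y_i$ at zero.

*Proof.* Add one independent normal variable of mean $-1/2$ and variance 1 to all the $Y_i$. This changes neither $H^{(n)}$ nor $k_{ij}$. The vector now has a nondegenerate covariance $C$ and means $-C_{ii}/2$. Let $F=\exp\min_iy_i$. Differentiating the Gaussian density and integrating by parts gives

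$$dH^{(n)}=\tfrac12\sum_{i,j}dC_{ij}\,\mathbb E\partial_i\partial_jF-\tfrac12\sum_idC_{ii}\,\mathbb E\partial_iF,$$

with derivatives in the sense of distributions. The identity $\sum_j\partial_jF=F$ implies $\partial_i^2F-\partial_iF=-\sum_{j\ne i}\partial_i\partial_jF$. Hence

$$dH^{(n)}=-\tfrac12\sum_{i<j}(dC_{ii}+dC_{jj}-2dC_{ij})\,\mathbb E\partial_i\partial_jF .$$

The bracket is $d\gamma_{ij}$, and $\mathbb E\partial_i\partial_jF=k_{ij}$. ∎

## III. Results

We begin with the direct problem. Define

$$Y(t)=W(t)-\tfrac12\gamma(t),\qquad H(t)=\mathbb E\exp\min_{0\le s\le t}Y(s).\tag{9}$$

This is the infimum constant of [13], which occurs for Gaussian queues in [14]. The first theorem carries it over to the nonlinear equation (1) and to the histogram of individual phases.

**Theorem 1.** *As $h\to0$, $H_h\to H$ locally uniformly. If $h\to0$ outside a fixed set of Lebesgue measure zero, the distribution of laminar lengths converges weakly, together with its mean, to the law*

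$$\mathbb P(L>t)=-\langle L\rangle H'(t+),\qquad \langle L\rangle=\frac{\sqrt{2\pi}}{c}=\sqrt{2\pi}\,\frac{\sigma\tau}{\mu}.\tag{10}$$

*This law depends only on $\rho$ and $\mu/\sigma$.*

*Proof. Step 1: $\ln\mathbb P(y(0)>u)\sim-u$.* Fix $0<\lambda<1$, choose $\varepsilon>0$ with $\lambda m<m-\varepsilon$, and set $V(s)=R(s)-(m-\varepsilon)s$. By (3), $\mathbb Ee^{\lambda V(s)}$ decays exponentially. Since $|\operatorname{Cov}(\eta(t),R(s))|\le c^2\|\rho\|_1$, the Cameron–Martin formula bounds $\mathbb E[|V'|e^{\lambda V}]$ by a constant times $\mathbb Ee^{\lambda V}$. Therefore

$$\mathbb E\sup_se^{\lambda V(s)}\le1+\lambda\int_0^\infty\mathbb E\big[|V'|e^{\lambda V}\big]ds<\infty .$$

By (4), $\mathbb Ee^{\lambda y(0)}<\infty$. Letting $\lambda\to1$ gives the upper bound.

For the lower bound, take a small $\varepsilon$ and $s=u/(m-2\varepsilon)$, and tilt the measure by $e^{R(s)-\gamma(s)/2}$. Under the new measure, $R(s)$ has mean and variance $\gamma(s)\sim2ms$. The tilt shifts $\eta$ by a uniformly bounded function, so $y(-s)\ge y_{-s-1}(-s)$ remains bounded below in probability. Thus the event

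$$\{|R(s)-2ms|\le\varepsilon s,\ \ y(-s)>-\varepsilon s\}$$

has tilted probability tending to 1. It implies $y(0)>u$ by (4), and its original probability is at least $e^{-(m+\varepsilon)s+o(s)}$. Now let $\varepsilon\to0$.

*Step 2: the density.* Let $f$ be continuous and integrable. By Ehrhard's inequality, $\psi(u)=\Phi^{-1}(\mathbb P(y^f(0)\le u))$ is concave. By Step 1 and (5), $\psi\sim\sqrt{2u}$. Comparing $\psi'$ with the difference quotients between $u$ and $(1\pm\varepsilon)u$ gives $\psi'\sim1/\sqrt{2u}$. So for large $u$ the variable $y^f(0)$ has density $p_f=\varphi(\psi)\psi'$, and

$$\frac{p_f(u)}{\mathbb P(y^f(0)>u)}\sim\psi\psi'\to1 .\tag{11}$$

In particular, $\mathbb P(y(0)>u+z)/\mathbb P(y(0)>u)\to e^{-z}$ for every real $z$.

*Step 3: the path near the threshold.* Let $\mathbb P_u$ denote conditioning on $y(0)>u$. The Cameron–Martin formula, (5) and Step 2 show that $\mathbb E_ue^{\pm\eta(t)}$ is bounded uniformly in $t$ and large $u$. Hence $\mathbb E_u\int_{-T}^T\eta^2$ is bounded for each $T$, and $W$ is tight under $\mathbb P_u$.

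While $y\ge0$ we have $|\dot y|\le|\eta|+m+G(0)$. Thus $\min_{[-T,T]}y\to\infty$ in $\mathbb P_u$-probability, and the integrals of $G(y)$ and $G(y^f)$ over $[-T,T]$ tend to zero. Integrate (2) over $[-T,0]$, apply (5) at time $-T$, and let $T$ grow. This gives

$$y^f(0)-y(0)\to I_f:=\int_{-\infty}^0f$$

in $\mathbb P_u$-probability. The difference is bounded, so Step 2 yields

$$\frac{\mathbb P(y^f(0)>u+z)}{\mathbb P(y(0)>u)}\to e^{I_f-z}.\tag{12}$$

Let $\zeta$ be a linear combination of values of $W$, let $f=\operatorname{Cov}(\eta(\cdot),\zeta)$, and let $z\ge0$. By the Cameron–Martin formula and (12),

$$\mathbb E_u[e^\zeta;\ y(0)>u+z]\to\exp\big(\tfrac12\operatorname{Var}\zeta+I_f-z\big).$$

Here $I_f$ is linear in $\zeta$, and it equals $mt-\gamma(t)/2$ for $\zeta=W(t)$. In the limit, therefore, $y(0)-u$ is a standard exponential variable $\mathcal E$. The process $W$ is independent of it and Gaussian, with its original covariance and mean $mt-\gamma(t)/2$. By (2) and tightness,

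$$y(\cdot)-u\ \Rightarrow\ \mathcal E+Y(\cdot)\quad\text{in }C[0,T].\tag{13}$$

Hence $H_h(t)\to\mathbb P(\mathcal E+\min_{[0,t]}Y>0)=H(t)$. The convergence is locally uniform because the functions are monotone and $H$ is continuous.

*Step 4: counting the phases.* The area formula for $C^1$ paths gives, for almost every large $u$,

$$\nu(u)=p_0(u)\,\mathbb E\big[(\eta(0)-m+G(u))_+\ \big|\ y(0)=u\big].$$

Take $\zeta=\lambda\eta(0)$, for which $I_f=\lambda m$. For all rational $\lambda$ and all large $u$ outside one null set, (11) and (12) give

$$\mathbb E[e^{\lambda\eta(0)}\mid y(0)=u]=e^{\lambda^2c^2/2}\,\frac{p_f(u)}{p_0(u)}\to e^{\lambda^2c^2/2+\lambda m}.$$

So $\eta(0)-m$ becomes a centred normal variable of variance $c^2$, with convergence of moments. Thus $\nu(u)/\mathbb P(y(0)>u)\to c/\sqrt{2\pi}$.

The derivatives of the convex functions $H_h$ converge wherever $H$ is differentiable, so (7) gives (10). No mass escapes to zero, since $-H'(0+)=\mathbb E(-\eta(0))_+=c/\sqrt{2\pi}$. The limit law has the stated mean, since

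$$H(t)\le\mathbb E\min(1,e^{Y(t)})=2\Phi\big(-\tfrac12\sqrt{\gamma(t)}\big)\to0\quad(t\to\infty).\qquad\blacksquare\tag{14}$$

The law used in [4] is a limiting case of (10). Let $\mu\to0$ with the driver fixed, and measure time in units of $1/(2m)$. By (3) and the bound $\gamma(t)\le c^2\|\rho\|_1t$, the process $Y$ converges to Brownian motion with drift $-1/2$. Its minimum over a time $4d^2$ exceeds $-z$ with probability $\Phi(\frac z{2d}-d)-e^z\Phi(-\frac z{2d}-d)$. Integrating against $e^{-z}dz$ shows that $H$ tends to the known Brownian expression (cf. [13])

$$H_*(d)=2(1+d^2)\Phi(-d)-2d\varphi(d),\qquad d=\sqrt{mt/2}.\tag{15}$$

Two differentiations give, in the sense of weak convergence on this time scale, the density

$$N(L)\simeq\sqrt{\frac\tau2}\;L^{-3/2}e^{-L/L_c},\qquad L_c=\frac{4\sigma^2\tau}{\mu^2}=\frac{2\langle L\rangle^2}{\pi\tau}.\tag{16}$$

This is the familiar form [3,8,12], with $\beta=\sqrt{\tau/2}$. It retains only the integral of $\rho$. Our main result is that the full law (10) retains all of $\rho$.

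**Theorem 2.** *Consider two systems (1), with possibly different $\mu$, $\sigma$ and $g$, and with correlation functions $\rho_0$ and $\rho_1$. Assume either of the following:*

*(A) at least one of the drivers is mean-square differentiable;*

*(B) $\rho_1-\rho_0$ does not take both signs on some interval $[0,\varepsilon]$, $\varepsilon>0$.*

*If the two laws (10) have equal means and agree on $[0,T]$, then $\rho_0=\rho_1$ on $[0,T]$. The laws are identical if and only if $\rho_0\equiv\rho_1$ and $\mu_0/\sigma_0=\mu_1/\sigma_1$.*

By (A), a differentiable driver is distinguished from every other driver of Section II. Condition (B) holds whenever both correlation functions have convergent power series in $|t|$ near zero. It therefore covers all rational spectra, including the nondifferentiable Ornstein–Uhlenbeck process.

The idea is to view $H_0=H_1$ as a homogeneous Volterra equation for $\gamma_1-\gamma_0$. Its kernel counts the edges of a random convex hull, and the edge joining the two endpoints makes the equation one of the second kind.

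*Proof.* By (10), $c_0=c_1=c$ and $H_0=H_1$ on $[0,T]$. It suffices to show that $\Delta=\gamma_1-\gamma_0$ vanishes on $[0,T]$, because $\gamma''=2c^2\rho$ and $\mu/\sigma=c\tau$.

Take $\eta_0$ and $\eta_1$ independent, and put $\eta=\sqrt{1-\theta}\,\eta_0+\sqrt\theta\,\eta_1$ for $0\le\theta<1$. Below, $Y$ and $\gamma=\gamma_0+\theta\Delta$ refer to this process.

The integral of $\eta$ against a nonzero compactly supported signed measure has positive variance. Indeed, the Fourier transform of the measure has isolated zeros, and $\eta_0$ has a spectral density. So the Lemma applies, and $\eta$ has full support in every $C[0,t]$.

*Step 1: the kernel.* Fix $t\in(0,T]$ and the grid $s_i=it/n$. By (8),

$$\int_0^1\sum_{i<j}k_{ij}\,\Delta(s_j-s_i)\,d\theta=2\big(H_0^{(n)}-H_1^{(n)}\big)\to0\qquad(n\to\infty).\tag{17}$$

Regress $Y$ on its final value:

$$Y(s)=B(s)+a(s)Y(t),\qquad a(s)=\frac{\gamma(s)+\gamma(t)-\gamma(t-s)}{2\gamma(t)} .$$

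The bridge $B$ is $C^1$ and independent of $Y(t)$. Also $B(0)=B(t)=0$, $a(0)=0$ and $a(t)=1$.

Consider the planar points $(a_l,B_l)=(a(s_l),B(s_l))$. Call a pair $(i,j)$ with $a_j>a_i$ an *edge* if all other points lie strictly above the line through points $i$ and $j$.

At fixed $B$, the equality $Y_i=Y_j$ occurs when $Y(t)=z_{ij}:=-(B_j-B_i)/(a_j-a_i)$. The event in (8) then says exactly that $(i,j)$ is an edge. If $p$ is the density of $Y(t)$, integration over $Y(t)$ gives

$$k_{ij}=\frac{\mathbb E\big[p(z_{ij})\,e^{B_i+z_{ij}a_i};\ (i,j)\text{ is an edge}\big]}{a_j-a_i}.$$

On an edge the exponent is at most $Y(0)=0$. Moreover, $p\le w:=(2\pi\gamma(t))^{-1/2}$ and $p(0)=we^{-\gamma(t)/8}$. Hence

$$k_{ij}\le w\,\frac{\mathbb P((i,j)\text{ is an edge})}{a_j-a_i},\qquad k_{0n}\ge w\,e^{-\gamma(t)/8}q(t),\tag{18}$$

where

$$q(t)=\mathbb P\big(B>0\text{ on }(0,t),\ B'(0)>0>B'(t)\big).$$

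These conditions define a nonempty open set among $C^1$ bridges. Full support gives $q(t)>0$. After rescaling to $[0,1]$, the bridge depends continuously on $t$ in $C^1$, so $q$ is lower semicontinuous by Fatou's lemma.

Separating the pair $(0,n)$ in (17), we obtain

$$|\Delta(t)|\int_0^1we^{-\gamma(t)/8}q(t)\,d\theta\ \le\ \limsup_{n\to\infty}\int_0^1\sum_{(i,j)\ne(0,n)}k_{ij}\,|\Delta(s_j-s_i)|\,d\theta .\tag{19}$$

*Step 2: $\Delta$ vanishes near zero.* Under (B), $\Delta$ has one sign on $[0,\varepsilon]$ by (3). For $t\le\varepsilon$, all terms of (17) then have that sign. The lower bound on $k_{0n}$ forces $\Delta(t)=0$.

The limit of $(1-\rho(t))/t^2$ as $t\to0$ exists in $[0,\infty]$, and it is finite exactly for mean-square differentiable drivers. So if only one driver is differentiable, (B) holds. It remains to treat two differentiable drivers.

In that case $\Delta(s)=O(s^4)$, so $M(t)=\sup_{0<s\le t}|\Delta(s)|/s^3$ is finite. Also $ta'(s)=1+O(t^2)$, uniformly in $s$ and $\theta$. Mean-square continuity of $\eta'$ gives $\mathbb E\int_0^t|\eta'(s)-\eta'(0)|\,ds=o(t)$. Therefore, in probability and uniformly for $s\le t$,

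$$Y'(s)=\eta(0)+bs+o(t),\qquad b=\eta'(0)-c^2 .$$

It follows that $B'(s)=b(s-t/2)+o(t)$. Thus, as $t\to0$,

$$t^{-2}B(tv)\to\tfrac12b\,v(v-1)\quad\text{in }C^1[0,1],\text{ in probability}.\tag{20}$$

The variable $b$ is a nondegenerate Gaussian with negative mean, so $\mathbb P(b<0)\ge1/2$ and $\mathbb P(b=0)=0$.

If $b<0$, the limit in (20) belongs to the open set defining $q$. When $B$ belongs to that set, $(0,n)$ is the only edge. In particular, $\liminf_{t\to0}q(t)\ge1/2$.

If $b>0$, consider an edge with $j\ge i+2$ and relative length $\ell=(j-i)/n$. There is a grid point in its middle third, where the limiting parabola lies at least $b\ell^2/9$ below its chord. But the corresponding point of $B$ lies above the edge. So $b\ell^2/9$ is at most twice the uniform error in (20), plus a term $O(t^2)b$ caused by the deviation of $a$ from linearity. This bound does not depend on $n$.

Together, the two cases show that every edge other than $(0,n)$ has $\ell\le1/n+\epsilon_t$. Here $\epsilon_t\in[0,1]$ does not depend on $n$ and tends to zero in probability for each $\theta$.

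For small $t$ the function $a$ increases, and $a_j-a_i\ge\ell/2$. The edges then do not overlap, so their relative lengths sum to at most 1. By (18),

$$\sum_{(i,j)\ne(0,n)}k_{ij}|\Delta(s_j-s_i)|\le2wt^3M(t)\,\mathbb E\!\!\sum_{\text{edges}\ne(0,n)}\!\!\ell^2\le2wt^3M(t)\Big(\frac1n+\mathbb E\epsilon_t\Big).$$

Insert this in (19). We have $w\sim1/(ct\sqrt{2\pi})$ uniformly in $\theta$, and $\int_0^1\mathbb E\epsilon_t\,d\theta\to0$ by dominated convergence. Hence $|\Delta(t)|/t^3\le M(t)/2$ for all small $t$. Taking the supremum gives $M=0$ near zero.

*Step 3: continuation.* Let $[0,T_*]$ be the largest initial interval in $[0,T]$ on which $\Delta=0$. By Step 2, $T_*>0$. Suppose $T_*<T$, and put $t=T_*+\delta$ with $\delta>0$ small.

Only pairs with $s_i<\delta$ and $s_j>t-\delta$ contribute to (19). Since $|a'|$ is bounded uniformly in $\theta$ and small $\delta$, these pairs have $a_i\le1/4$ and $a_j\ge3/4$. At most one of them is an edge, because two edges of a lower convex hull cannot both straddle the abscissa $1/2$.

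Let $J=[0,2\delta]\cup[t-2\delta,t]$, and let the mesh be smaller than $\delta$. Suppose there is such an edge other than $(0,n)$. Then $B+z_{ij}a$ attains its minimum over the grid at an interior grid point within $\delta$ of an endpoint. Its derivative therefore vanishes somewhere in $J$. Since $|z_{ij}|\le4\max_J|B|$, the event

$$\Omega_\delta=\Big\{\min_J|B'|\le4\max_J|B|\,\max_J|a'|\Big\}$$

occurs. By (18), the right side of (19) is at most

$$2\max_{[0,t]}|\Delta|\int_0^1w\,\mathbb P(\Omega_\delta)\,d\theta .$$

As $\delta\to0$, $\max_J|B|\to0$ almost surely. Meanwhile $\min_J|B'|$ tends to the smaller absolute endpoint slope of the bridge on $[0,T_*]$. Both slopes are nondegenerate Gaussian variables, so this limit is positive almost surely. Thus $\mathbb P(\Omega_\delta)\to0$ for each $\theta$. As $w$ is uniformly bounded, the last integral tends to zero.

The integral on the left of (19) stays bounded away from zero, by Fatou's lemma and the positivity and lower semicontinuity of $q$. Therefore $|\Delta(t)|\le\frac12\max_{[0,t]}|\Delta|$ for all $t$ slightly above $T_*$. So $\Delta$ vanishes there too, contradicting the choice of $T_*$. ∎

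Uniqueness leads to a reconstruction that assumes no parametric form of the spectrum. Let $\mathcal K$ consist of all pairs $(c,\rho)$ with $1/K\le c\le K$ and $\rho$ a correlation function satisfying $-\rho''(0)\le K$. Formula (9) defines $H[c,\rho]$ for every such pair. Let $(\hat c,\hat\rho)$ minimize $\max_{[0,T]}|H[c,\rho]-\widehat H|$ over $\mathcal K$.

**Theorem 3.** *(i) Suppose the true pair lies in $\mathcal K$, and let $\varepsilon>0$. For every sufficiently low threshold, almost surely*

$$|\hat c-c|+\max_{[0,T]}|\hat\rho-\rho|<\varepsilon$$

*for all sufficiently long records.*

*(ii) For any driver with $\rho\ge0$, differentiable or not, the function $Q(t)=-\Phi^{-1}(H(t)/2)$ satisfies*

$$Q(t)\le\sqrt{\gamma(t)}\le2Q(t)\qquad\text{for all }t>0.\tag{21}$$

*Neither constant can be improved.*

*Proof.* (i) Spectral probability measures with second moment at most $K$ form a weakly compact set. So $\mathcal K$ is compact under locally uniform convergence. Since $\gamma(t)\le K^2t^2$, convergence in $\mathcal K$ implies weak convergence of $W$ in $C[0,T]$, and hence uniform convergence of $H$. In particular, a minimizer exists.

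In the uniform norm, $\|H[\hat c,\hat\rho]-H\|\le2\|\widehat H-H\|$. The right side tends to $2\|H_h-H\|$, which is small for low $h$ by Theorem 1. The proof of Theorem 2 needs a spectral density for only one of the drivers, and $H'(0+)$ fixes $c$. So every pair in $\mathcal K$ with the true $H$ on $[0,T]$ has the true $c$ and $\rho|_{[0,T]}$. Compactness gives the claim.

(ii) The upper bound is (14). If $\rho\ge0$, then $\gamma$ is convex, so $\gamma(s_j-s_i)\le\gamma(s_j)-\gamma(s_i)$. The right side is the increment variance of Brownian motion run with the clock $\gamma$. Interpolating by (8) and refining the grid gives $H(t)\ge H_*(d)$ with $d=\frac12\sqrt{\gamma(t)}$.

It remains to show that $D(d)=H_*(d)-2\Phi(-2d)$ is positive for $d>0$. Direct calculation gives

$$D(0)=D'(0)=0,\qquad D''(0)=2,\qquad D'''=4\varphi(2d)\big[16d^2-4-e^{3d^2/2}\big].$$

Also $D$, $D'$ and $D''$ vanish at infinity. If $D$ had a positive zero, Rolle's theorem would give three positive zeros of $D'''$. This is impossible, since the bracket is strictly concave in $d^2$.

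Finally, $\sqrt\gamma/Q\to2$ as $t\to0$, because $1-H(t)\sim ct/\sqrt{2\pi}$. The ratio tends to 1 if one takes the limit (15) and then $d\to0$, because $1-H_*(d)\sim4d/\sqrt{2\pi}$. ∎

These results give a stricter diagnostic than the fit of an exponent. If the order of the phases is also kept, (13) yields the Hüsler–Reiss expression [21]

$$\mathbb P\big(x(t)<h\mid x(0)<h\big)\to2\Phi\big(-\tfrac12\sqrt{\gamma(t)}\big).$$

Thus $\gamma$ can be measured in two ways: directly from this two-time probability, and from the unordered lengths by Theorem 3. The model requires the two functions to agree at every lag, with no adjustable parameter.

The results also bear on the light–dark and vigabatrin comparisons of [4]. Under the hypotheses of Theorem 2, a treatment leaves $\rho$ unchanged if and only if the reconstructed curves

$$\langle L\rangle^2\gamma(t)=4\pi\int_0^t(t-s)\rho(s)\,ds$$

coincide before and after it. A change of excitability can therefore be distinguished from a change in the time course of the governing process.

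In addition, the power-law range $\tau\ll L\ll2\langle L\rangle^2/(\pi\tau)$ of (16) closes as $\langle L\rangle$ falls towards $\tau$. The loss of the exponent $-3/2$ at a high dose is thus compatible with an unchanged mechanism. Whether this explains the observation must be decided from the recordings.

## IV. Conclusion

For the amplitude model with Gaussian driving, the exponent $-3/2$ is one limit of the exact low-threshold law (10). That law determines the normalized spectrum of the hidden process and the ratio $\mu/\sigma$, and it depends on nothing else. The determination is local: the mean length and the phases no longer than $T$ fix the correlations up to lag $T$. Within this model, the statistics of the governing process sought in [4] can be deduced, up to scale, from the intervals between paroxysms alone.

The theorems assume stationarity, Gaussian driving and a low threshold, and they neglect additive noise. They do not establish that the epileptic brain obeys Eq. (1), although they provide a test of that hypothesis. Uniqueness remains open for two nondifferentiable drivers whose correlation functions cross infinitely often near zero lag. We have not obtained a rate of convergence for the reconstruction.
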